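\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title[Fibrations of Poincar\'e pairs]{On the fibration theorem for Poincar\'e pairs over an arbitrary base}
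\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klein, Qin and Su proved that a fibration of finitely dominated pairs has a Poincar\'e total space exactly when its base and fiber are Poincar\'e pairs. We remove the finiteness hypothesis on the base. If the total space is Poincar\'e, then a finitely dominated fiber is always Poincar\'e. The base is then Poincar\'e if and only if its mod $p$ cohomology classes of positive degree are nilpotent, for every prime $p$ dividing the Euler characteristic of the fiber. No restriction is placed on fundamental groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a fibration of finitely dominated spaces, Poincar\'e duality for the total space is equivalent to Poincar\'e duality for the base and the fiber. This was announced by Quinn \cite{Quinn} and proved by Gottlieb \cite{Gottlieb} and by Klein \cite{Klein}. Klein, Qin and Su \cite[thm.~G]{KQS} extended it to pairs, and Bianchi, Hilman, Kirstein and Kremer \cite{BHKK} extended it to ads.

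All of these results impose a finiteness condition on the base. Some condition is necessary, because of the covering $S^\infty\to\mathbb RP^\infty$. However, the base is often a homotopy quotient, and its finiteness is then a large part of what one wants to prove. We show that duality for the fiber requires no hypothesis on the base, and that duality for the base is decided by its untwisted cohomology rings.

We use Wall's definition \cite{Wall} in the form given in \cite{KQS}, which includes no finiteness condition. Spaces have the homotopy type of CW complexes, and inclusions of subspaces are closed cofibrations. An \emph{orientation system} is a local system of infinite cyclic groups.

\begin{definition}
A pair $(X,Y)$ is a \emph{Poincar\'e pair} of formal dimension $n$ if there are an orientation system $\cO$ and a class $[X]\in H_n(X,Y;\cO)$ for which
\begin{align}
[X]\cap\colon H^m(X;\cB)&\longrightarrow H_{n-m}(X,Y;\cO\otimes\cB),\label{D1}\\
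[X]\cap\colon H^m(X,Y;\cB)&\longrightarrow H_{n-m}(X;\cO\otimes\cB),\label{D2}\\
\partial[X]\cap\colon H^m(Y;\mathcal G)&\longrightarrow H_{n-1-m}(Y;\cO\otimes\mathcal G)\label{D3}
\end{align}
are isomorphisms for all $m$ and all local systems $\cB$ on $X$ and $\mathcal G$ on $Y$. One calls $\cO$ the \emph{dualizing system}. When $Y=\emptyset$, $X$ is a \emph{Poincar\'e space}. An excisive triad $(X;Y_1,Y_2)$ is a \emph{Poincar\'e triad} if $(X,Y_1\cup Y_2)$ is a Poincar\'e pair and the induced classes make each nonempty $(Y_i,Y_1\cap Y_2)$ a Poincar\'e pair.
\end{definition}

\begin{definition}
A space is \emph{homologically finite} if it has finitely many components and, for each component, the chain complex of the universal cover is equivalent over the group ring to a bounded complex of finitely generated projective modules. We say that $H^*(B;\Fp)$ is \emph{nil} if every homogeneous class of positive degree is nilpotent.
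\end{definition}

Finitely dominated spaces are homologically finite. In Theorems \ref{A}--\ref{C},
\[
(F,\partial F)\longrightarrow (E,\partial_1E)\overset{q}{\longrightarrow} B
\]
is any pair of fibrations with $B$ connected and $F$ nonempty, and $\partial B\subset B$ is a subspace. We put $\partial_2E=q^{-1}(\partial B)$. Either of $\partial F$ and $\partial B$ may be empty.

\begin{bigthm}[Fibration]\label{A}
The following statements are equivalent.
\begin{enumerate}
\item $(B,\partial B)$ and $(F,\partial F)$ are Poincar\'e pairs.
\item $(E;\partial_1E,\partial_2E)$ is a Poincar\'e triad, $F$ and $\partial F$ are homologically finite, and $H^*(B;\Fp)$ is nil for every prime $p$ dividing $\chi(F)$.
\end{enumerate}
When they hold, the formal dimensions of the two pairs add up to that of the triad.
\end{bigthm}

This contains \cite[thm.~G]{KQS}. In (2) nothing is assumed about $\partial B$, and $B$ is not assumed to have finite type or finite dimension. The nil condition holds, for example, if $H_i(B;\Z)=0$ for large $i$, or if $B$ has finite Lusternik--Schnirelmann category. It is vacuous if $\chi(F)=\pm1$, and it concerns all primes if $\chi(F)=0$.

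The implication $(2)\Rightarrow(1)$ is the combination of two sharper statements.

\begin{bigthm}[Fiber]\label{B}
Let $(E;\partial_1E,\partial_2E)$ be a Poincar\'e triad, with $(B,\partial B)$ arbitrary. Then $(F,\partial F)$ is a Poincar\'e pair if and only if $F$ and $\partial F$ are homologically finite.
\end{bigthm}

In particular, a nonempty finitely dominated homotopy fiber of any map out of a Poincar\'e space is again a Poincar\'e space.

\begin{bigthm}[Base]\label{C}
Let $(E;\partial_1E,\partial_2E)$ be a Poincar\'e triad with dualizing system $\cO$. Assume only that the total homology of $F$ and of $\partial F$, with coefficients in $\Z$ and in $\cO$, is finitely generated. Then $(B,\partial B)$ is a Poincar\'e pair if and only if $H^*(B;\Fp)$ is nil for every prime $p$ dividing $\chi(F)$.
\end{bigthm}

Taking $F$ to be a finite set removes the finite domination hypothesis from \cite[thm.~H(2)]{KQS}.

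\begin{bigcor}[Finite Covering]
Let $X$ be connected, and suppose that an $r$-sheeted covering of $(X,Y)$ is a Poincar\'e pair. Then $(X,Y)$ is a Poincar\'e pair if and only if $H^*(X;\Fp)$ is nil for every prime $p$ dividing $r$.
\end{bigcor}

The main difficulty in Theorem \ref{C} is to show that $B$ is homologically finite. That step does not use duality. It rests on a tensor nilpotence theorem for local systems in characteristic $p$ (Theorem \ref{nilp}).

\begin{bigthm}[Finiteness]\label{E}
Let $F\to E\to B$ be a fibration with $B$ connected and $F$ nonempty. Suppose that $E$ is homologically finite and that the total homology $H_*(F;\Z)$ is finitely generated. Then $B$ is homologically finite if and only if $H^*(B;\Fp)$ is nil for every prime $p$ dividing $\chi(F)$.
\end{bigthm}

We also need the solution of Wall's conjecture \cite[thm.~B, cor.~C]{KQS} for pairs that are not finitely dominated.

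\begin{bigthm}[Wall's Conjecture for Arbitrary Pairs]\label{F}
For any pair $(X,Y)$, orientation system $\cO$ and class $[X]\in H_n(X,Y;\cO)$, conditions \eqref{D1} and \eqref{D2} are equivalent. If they hold and each component of $Y$ is a Poincar\'e space of some formal dimension, then \eqref{D3} holds.
\end{bigthm}

\begin{out}
Section \ref{s2} sets up local systems of chain complexes. Section \ref{s3} proves Theorem \ref{F} and a criterion for duality. The nilpotence theorem occupies Section \ref{s4}, and Theorem \ref{E} is deduced from it in Section \ref{s5}. Theorems \ref{A}--\ref{C} are proved in Section \ref{s6}. Section \ref{s7} discusses earlier work.
\end{out}

\section{Preliminaries}\label{s2}

This section extends duality from ordinary local systems to local systems of chain complexes. Complexes are graded homologically, and all functors are derived.

\subsection{Systems}
Let $\Loc(X)$ be the stable $\infty$-category of functors from $X$ to $D(\Z)$. We call its objects \emph{systems}. A system is \emph{ordinary} if its stalks have homology only in degree $0$. A map $g$ of spaces gives adjoint functors $g_!\dashv g^*\dashv g_*$. These satisfy base change for homotopy pullback squares, and the projection formula $g_!(g^*L\otimes M)\simeq L\otimes g_!M$. For the map to a point, $g_!L$ and $g_*L$ are the chains $C_*(X;L)$ and the cochains $C^*(X;L)=\Hom(\Z,L)$.

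A system $K$ is \emph{compact} if $\Hom(K,-)$ preserves direct sums. The compact systems form the thick subcategory generated by the systems $x_!\Z$, $x\in X$. A system is \emph{dualizable} if its stalks are perfect complexes. The functors $g_!$ preserve compactness, and so does tensoring with a dualizable system.

For an inclusion $j\colon Y\to X$, let $U_Y$ be the cofiber of $j_!\Z\to\Z$. Then
\[
C^*(X,Y;L)=\Hom(U_Y,L),\qquad C_*(X,Y;L)=C_*(X;U_Y\otimes L).
\]
Up to sign, the cap product of $\eta\in H_n(X;\cO\otimes U_Y)$ with $u\colon U_Y\to L[m]$ is $(1\otimes u)_*\eta$. The cap products of a triad are defined in the same way, using the diagonal $U_{Y_1\cup Y_2}\to U_{Y_1}\otimes U_{Y_2}$. Thus cap products are defined, and natural, for all systems $L$.

\subsection{Finiteness}
Call an exact functor $T\colon\Loc(X)\to D(\Z)$ \emph{bounded} if, for some $N$, it takes systems with homology in degrees $\ge0$ to complexes with homology in degrees $\ge-N$, and takes degrees $\le0$ to degrees $\le N$.

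\begin{lemma}\label{bounded}
If the cohomology (resp.~homology) of $(X,Y)$ with all ordinary coefficients vanishes above a fixed degree, then $C^*(X,Y;-)$ (resp.~$C_*(X,Y;-)$) is bounded. A transformation of bounded functors is an equivalence if it is one on ordinary systems. A bounded functor preserves sums if it preserves sums of ordinary systems.
\end{lemma}

\begin{proof}
Cochains preserve upper bounds on homology, and chains preserve lower bounds. The opposite bounds follow by writing $L=\lim_j\tau_{\le j}L$, respectively $L=\colim_j\tau_{\ge-j}L$, and applying the hypothesis to the layers. If $T$ is bounded, then $H_iT(L)$ depends only on the truncation of $L$ to a fixed finite range of degrees. The last two assertions follow by induction on the length of that range.
\end{proof}

\begin{lemma}\label{compact}
A space $X$ is homologically finite if and only if $\Z\in\Loc(X)$ is compact. In that case $C^*(X;-)$ is bounded, and $C^*(X;L)$ and $C_*(X;L)$ are perfect for dualizable $L$.
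\end{lemma}

\begin{proof}
If $X$ is homologically finite, Lemma \ref{bounded} shows that $C^*(X;-)$ is bounded and preserves sums. Conversely, let $\Z$ be compact. It is the sum of its restrictions to the components, so there are finitely many, and we may assume $X$ connected. Let $c\colon X\to B\pi_1X$ classify the universal cover. Then $c_!\Z=C_*(\tilde X)$ is compact in $D(\Z[\pi_1X])$, that is, perfect. The last assertion holds because $\Z$ lies in the thick subcategory generated by the $x_!\Z$.
\end{proof}

\begin{corollary}\label{derived}
Both spaces of a Poincar\'e pair are homologically finite. For a Poincar\'e triad $(X;Y_1,Y_2)$ of formal dimension $n$, there are equivalences, natural in $L\in\Loc(X)$,
\begin{align*}
C^*(X,Y_1\cup Y_2;L)&\simeq C_*(X;\cO\otimes L)[-n],\\
C^*(X,Y_2;L)&\simeq C_*(X,Y_1;\cO\otimes L)[-n].
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{D1} and \eqref{D3}, the cohomology of either space with ordinary coefficients preserves sums and vanishes above degree $n$. So Lemmas \ref{bounded} and \ref{compact} apply. For ordinary $L$, the first equivalence is \eqref{D2}. The second follows by the Five Lemma from \eqref{D1} for $(X,Y_1\cup Y_2)$ and for $(Y_2,Y_1\cap Y_2)$. All four functors are therefore bounded, and Lemma \ref{bounded} gives the general case.
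\end{proof}

\section{Poincar\'e Duality}\label{s3}

We prove Theorem \ref{F}, and then a criterion that produces fundamental classes.

\begin{proof}[Proof of Theorem \ref{F}]
Either condition forces $[X]$ to be nonzero on each component of $X$. So there are finitely many components, and we may assume $X$ connected. Put $\Lambda=\Z[\pi_1X]$, with the involution twisted by $\cO$. Let $C=c_!\Z$ and $C'=c_!U_Y$ be the absolute and relative chain complexes of the universal cover.

If \eqref{D1} holds, then $\Z$ is compact by Lemma \ref{bounded}, so $C$ is perfect. Taking $\cB=\Lambda$ identifies $C'$ with a shifted dual of $C$, so $C'$ is perfect too. If \eqref{D2} holds, the same argument with $U_Y$ in place of $\Z$ shows that $C'$, and then $C$, is perfect.

The two cap products are the two slant products with the image of $[X]$ in $H_n(C\otimes_\Lambda C')$ under the diagonal. For perfect complexes, they are induced by maps $C^{n-*}\to C'$ and $(C')^{n-*}\to C$ that are dual to each other. Hence \eqref{D1} and \eqref{D2} are equivalent.

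The rest follows the argument of \cite[sec.~4]{KQS}. By the Five Lemma, \eqref{D3} holds whenever $\mathcal G$ is restricted from $X$. In particular $Y$ has finitely many components. Let $Z$ be one of them, with dualizing system $\cO'$. Taking $\mathcal G=\mathbb F_2$ shows that the top mod $2$ homology of $Z$ is in degree $n-1$, so this is its formal dimension. Taking $\mathcal G=\Z$ shows that $H_{n-1}(Z;\cO)$ is infinite cyclic, generated by the component of $\partial[X]$. This group is isomorphic to $H^0(Z;\cO'\otimes\cO)$, so $\cO'\cong\cO|_Z$. Its generators are then fundamental classes.
\end{proof}

For $x\in X$ put
\[
D_{X,Y}(x)=C^*(X,Y;x_!\Z).
\]
This is the chain-level version of Klein's dualizing spectrum, and the next lemma is a version of his criterion \cite{Klein}; see also \cite{BHKK}.

\begin{lemma}\label{recog}
Suppose that $C^*(X,Y;-)$ preserves sums and that $D_{X,Y}(x)\simeq\Z[-n]$ for all $x\in X$. Then \eqref{D2} holds for some $\cO$ and some $[X]\in H_n(X,Y;\cO)$.
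\end{lemma}

\begin{proof}
The system $x\mapsto D_{X,Y}(x)$ has the form $\cO[-n]$. A $\Z$-linear colimit-preserving functor on $\Loc(X)$ is determined by its composite with $x\mapsto x_!\Z$. Therefore $\Hom(U_Y,L)\simeq C_*(X;\cO\otimes L)[-n]$, naturally in $L$. Let $[X]\in H_n(X;\cO\otimes U_Y)$ correspond to the identity of $U_Y$. By naturality the equivalence takes $u$ to $(1\otimes u)_*[X]$, which is the cap product up to sign.
\end{proof}

\section{Tensor Nilpotence}\label{s4}

In this section $k=\Fp$, and systems take values in $D(k)$. We prove the following.

\begin{theorem}\label{nilp}
Let $B$ be a connected space such that $H^*(B;k)$ is nil. Let $J$ be a dualizable system on $B$ with homology in degrees $\ge1$, and let $f\colon k\to J$ be a map. Then $f^{\otimes m}\colon k\to J^{\otimes m}$ is null for some $m$.
\end{theorem}

We lift $f$ to a universal graded algebra. Over that algebra we construct a finite module with a vanishing line which kills a power of $f$. The nil hypothesis lets us choose the module so that it becomes free over the cochains of $B$. The construction of the module follows the method of Hopkins and Smith \cite{HS}, as adapted to graded algebras by Randal-Williams \cite{RW}.

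\subsection{Reduction to cochain algebras}

\begin{lemma}\label{cover}
If $H^*(B;k)$ is nil and $B'\to B$ is a connected finite covering, then $H^*(B';k)$ is nil.
\end{lemma}

\begin{proof}
We use the norm of Evens \cite{Evens}. For a $d$-sheeted covering $Y'\to Y$ and $y\in H^{2j}(Y';k)$, the class $N(y)\in H^{2jd}(Y;k)$ is the pullback of $y^{\times d}$ along $Y\to (Y')^d_{h\Sigma_d}$. It is natural for pullbacks of coverings and multiplicative for their disjoint unions, and $N(y)=y$ if $d=1$.

It suffices to treat a class $x\in H^{2j}(B';k)$ with $j>0$. Take the product of the covering with $\mathbb CP^\infty$, and let $u$ generate $H^2(\mathbb CP^\infty;k)$. Then
\[
N(u^j-x)=u^{jd}+\sum_{i>0}c_iu^{jd-i},\qquad c_i\in H^{2i}(B;k).
\]
Over $B'$ the covering has a section, so $u^j-x$ divides this polynomial in $H^{\mathrm{even}}(B';k)[u]$. The $c_i$ are nilpotent. Hence $u^j-x$ divides $u^{jd}$ modulo the nilradical of $H^{\mathrm{even}}(B';k)$. The remainder in this division is $x^d$, so $x$ is nilpotent.
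\end{proof}

The group $\pi_1B$ acts on the homology of a stalk of $J$ through a finite group. Replace $B$ by the covering that corresponds to a Sylow $p$-subgroup of this finite group. Lemma \ref{cover} preserves the hypothesis. The degree is prime to $p$, so by transfer it suffices to prove the conclusion on the covering.

Each homology system of $J$ now has a finite filtration with constant quotients $k$. Refining the Postnikov filtration gives a sequence
\[
0=J_0\to J_1\to\dots\to J_r=J,\qquad J_i/J_{i-1}\simeq k[a_i],\qquad a_1\ge\dots\ge a_r\ge1.
\]
Put $a_{r+1}=1$. Let $S=C^*(B;k)$, an $E_\infty$-algebra. The thick subcategory generated by the constant system is equivalent, as a symmetric monoidal category, to that of perfect $S$-modules. So we regard $J$ as an $S$-module with cells $S[a_i]$, and $f$ as an element of $\pi_0J$. Here $\pi_*$ denotes homology. The hypothesis says that the elements of $\pi_eS$ are nilpotent for $e<0$.

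\subsection{A universal example}
We use complexes with two additional gradings. A homogeneous class, or a cell, has a degree $e$ and a bigrade $(w,a)\in\Z^2$. Signs depend only on $e$. We call $w$ the \emph{weight} and
\[
h=a-e
\]
the \emph{height}. Maps to $S$, and base change to $S$, are taken after forgetting the bigrading.

\begin{lemma}\label{universal}
There are a bigraded $E_\infty$-algebra $R$ over $k$, a map $R\to S$, a bigraded $R$-module $\tilde J$ and a class $\tilde f\in\pi_0\tilde J$ with the following properties.
\begin{enumerate}
\item The base change of $(\tilde J,\tilde f)$ to $S$ is $(J,f)$.
\item $R$ is obtained from $k$ by attaching finitely many $E_\infty$-cells, each with $w\ge1$, $a\le0$ and $h=1$.
\item $\tilde J$ has finitely many cells, of height $0$ and positive weight. The class $\tilde f$ has height $1$ and weight $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
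Start with $R=k$ and $\tilde J_0=0$. Let $1\le i\le r+1$. Suppose that $J_{i-1}$ has been lifted to an $R$-module $\tilde J_{i-1}$ whose $j$th cell has degree $a_j$ and bigrade $(j,a_j)$. Let $\alpha\in\pi_{a_i-1}J_{i-1}$ be the attaching class of the next cell if $i\le r$, and let $\alpha=f$ if $i=r+1$.

Let $K$ be the $R$-dual of $\tilde J_{i-1}$, shifted by degree $a_i-1$ and bigrade $(i,a_i)$. Let $R'$ be the free $E_\infty$-$R$-algebra on $K$. The map $K\to R'$ is a tautological class in $R'\otimes_R\tilde J_{i-1}$, of degree $a_i-1$ and bigrade $(i,a_i)$. Likewise $\alpha$ is an $R$-linear map $K\to S$. Its extension $R'\to S$ carries the tautological class to $\alpha$. Replace $R$ by $R'$. If $i\le r$, attach the $i$th cell along the tautological class; if $i=r+1$, call that class $\tilde f$.

The free algebra functor takes cell attachments of modules to cell attachments of algebras. The cells of $K$ have degree $a_i-a_j-1$ and bigrade $(i-j,a_i-a_j)$ with $j<i$. This gives (2).
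\end{proof}

We give $R$ a multiplicative increasing filtration, zero in negative filtration degrees, one cell at a time. The attaching class of a cell lifts to some stage $\varphi\ge0$ of the algebra already filtered. Attach the cell in filtration $\varphi+1$. Its attaching class is then zero in the associated graded. Thus $\gr R$ is the free $E_\infty$-algebra on the cells. We write $\varphi$ for filtration degree and put $P=\pi_*\gr R$.

\begin{lemma}\label{free}
The algebra $P$ is a tensor product of polynomial and exterior algebras on homogeneous generators with $w\ge1$ and $a\le0$. For any $s>0$ and any $c$, only finitely many generators satisfy $h-sw\ge-c$.
\end{lemma}

\begin{proof}
We quote the homology of free $E_\infty$-algebras \cite[thm.~IX.2.1]{BMMS}, with the Dyer--Lashof operations in lower indexing. It says that $P$ is free graded-commutative (polynomial if $p=2$) on the classes
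\[
\beta^{\epsilon_1}Q_{i_1}\cdots\beta^{\epsilon_l}Q_{i_l}\tau,\qquad l\ge0,\quad i_1\ge1,\quad i_j\ge i_{j-1}+\epsilon_j\ \ (j\ge2),
\]
where $\tau$ runs over the cells. For $p=2$ all $\epsilon_j$ are $0$. For odd $p$ we have $\epsilon_j\in\{0,1\}$, and $Q_i$ is applied only to classes of degree congruent to $i$ mod $2$.

The operation $\beta^\epsilon Q_i$ multiplies $w$, $a$ and $\varphi$ by $p$, and takes degree $e$ to $pe+i(p-1)-\epsilon$. So it takes height $h$ to $ph-i(p-1)+\epsilon$. If $h\le1$, the result is at most $1$ when $i\ge1+\epsilon$, and at most $2$ when $i\ge1$. Hence every generator has $h\le2$. The inequality $h-sw\ge-c$ therefore leaves finitely many pairs $(w,h)$, and each pair occurs for finitely many generators.
\end{proof}

\subsection{Finite modules with a vanishing line}
Let $x_1,x_2,\dots$ be the polynomial generators of $P$ of positive height. By Lemma \ref{free} we may list them so that $h/w$ is non-increasing and so that, among those with equal $h/w$, the ratio $\varphi/w$ is non-decreasing. Each has negative degree, since $e=a-h$.

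\begin{lemma}\label{ST}
For every $j\ge0$ there are a finite filtered bigraded cell $R$-module $M_j$ and a map $R\to M_j$ such that:
\begin{enumerate}
\item $\pi_*\gr M_j\cong P/(x_1^{n_1},\dots,x_j^{n_j})$ as a $P$-module, for some $n_i\ge1$;
\item $S\otimes_RM_j$ is a finite sum of shifts of $S$, and $S\to S\otimes_RM_j$ is split injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M_0=R$. Suppose that $M=M_{j-1}$ is given. Put
\[
\bar P=\pi_*\gr M,\qquad x=x_j,\qquad s=h(x)/w(x),\qquad \rho=\varphi(x)/w(x).
\]

We first claim that, for each $c$, the quantity $\varphi-\rho w$ is bounded below on the nonzero monomials of $\bar P$ with $h-sw\ge-c$. Divide the generators into three classes.
\begin{itemize}
\item The $x_i$ with $i\ge j$ and $h-sw\ge0$. By the ordering, these have $h-sw=0$ and $\varphi-\rho w\ge0$.
\item The other generators with $h-sw\ge0$. There are finitely many, and each is nilpotent in $\bar P$.
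\item The generators with $h-sw<0$. By Lemma \ref{free}, only finitely many monomials in these have $h-sw$ above a given bound.
\end{itemize}
So each monomial in question is the product of a member of a fixed finite set with generators of the first class. This proves the claim.

Consider the multiplicative spectral sequence of the filtered algebra $\End_R(M)$. Its first page is $E^1=\pi_*\End_{\gr R}(\gr M)$. The differential $d^t$ preserves weight, raises height by $1$ and lowers filtration by $t$. The module $\End_{\gr R}(\gr M)$ is a finite extension of shifts of $\gr M$. By the claim there is an integer $C\ge0$ such that
\begin{equation}\label{region}
E^1=0\quad\text{where } h\ge sw \text{ and } \varphi<\rho w-C.
\end{equation}

The image of $x$ in $E^1$ is central, and has even degree if $p$ is odd. If a power $y$ of $x$ survives to $E^t$, it is central there, so $d^t(y^p)=py^{p-1}d^ty=0$. Hence $x^N$ survives to $E^{C+1}$, where $N=p^C$. For $t>C$, the class $d^t(x^N)$ has $h=sw+1$ and $\varphi=\rho w-t$, so it vanishes by \eqref{region}. The filtration is bounded below. Therefore $x^N$ lifts to a filtered self-map $v$ of $M$, of negative degree, with $\gr v=x^N$.

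The map $S\otimes_Rv$ is a self-map of negative degree of a finite free $S$-module. A high power of it is given by a matrix whose entries all lie in $\pi_{<0}S$. These finitely many nilpotent elements generate a nilpotent ideal of the graded-commutative ring $\pi_*S$. So $S\otimes_Rv^\ell$ is null for some $\ell\ge1$.

Let $M_j$ be the cofiber of $v^\ell$. Then (2) holds. Statement (1) holds with $n_j=N\ell$, because $x$ is not a zero divisor on $\bar P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
Put $\lambda=1/(2r+2)$. Choose $j$ so that every polynomial generator with $h>\lambda w$ is among $x_1,\dots,x_j$. Only finitely many generators have $h>\lambda w$, and each is nilpotent in $\pi_*\gr M_j$. So there is a $c$ such that $\pi_*\gr M_j$ vanishes where $h>\lambda w+c$. The filtration is exhaustive and bounded below, so $\pi_*M_j$ vanishes there too.

The image of $\tilde f^{\otimes m}$ in $\pi_0(\tilde J^{\otimes m}\otimes_RM_j)$ has height $m$ and weight $m(r+1)$. The cells of $\tilde J^{\otimes m}$ have height $0$ and positive weight. Hence the group containing this image has a finite filtration by subquotients of $\pi_*M_j$ in height $m$ and weight at most $m(r+1)$. It vanishes once $m>m/2+c$.

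For such $m$, the class $f^{\otimes m}$ maps to zero in $\pi_0(J^{\otimes m}\otimes_S(S\otimes_RM_j))$. By Lemma \ref{ST}(2), $f^{\otimes m}=0$.
\end{proof}

\section{Finiteness of the Base}\label{s5}

We return to integral coefficients and prove Theorem \ref{E}. Let $q\colon E\to B$ be a fibration with $E$ homologically finite, whose fibers are nonempty and have finitely generated total homology. Put $A=q_!\Z$, and form the cofiber sequence
\[
A\longrightarrow\Z\overset{f}{\longrightarrow}J
\]
of the augmentation. The stalks of $A$ are the chains of the fibers. So $A$ and $J$ are dualizable, and $J$ has homology in degrees $\ge1$. By Lemma \ref{compact}, $A$ is also compact. The fiber $A_m$ of $f^{\otimes m}$ is an iterated extension of the systems $A\otimes J^{\otimes j}$ with $0\le j<m$.

\begin{lemma}\label{descent}
If $f^{\otimes m}$ is null for some $m$, then $B$ is homologically finite. Here $B$ need not be connected.
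\end{lemma}

\begin{proof}
In this case $\Z$ is a retract of the compact system $A_m$.
\end{proof}

\begin{proposition}\label{integral}
If $B$ is connected and $H^*(B;\Fp)$ is nil for each prime $p$ dividing $\chi(F)$, then $f^{\otimes m}$ is null for some $m$.
\end{proposition}

\begin{proof}
The map $q^*f$ is null, since $E\times_BE\to E$ has a section. By the projection formula, $f\otimes A\simeq q_!q^*f$ is null. The composite $\Z\to A\otimes A^\vee\to\Z$ is multiplication by $\chi(F)$, so $\chi(F)f=0$. Thus $f\otimes\Fp$ is null if $p\nmid\chi(F)$. For the other primes, $f\otimes\Fp$ is tensor nilpotent by Theorem \ref{nilp}.

Using the maps $f\otimes1\colon J^{\otimes m}\to J^{\otimes(m+1)}$, put
\[
T=\colim_mC^*(B;J^{\otimes m}),\qquad G=\colim_mC^*(B;A_m).
\]
There is a fiber sequence $G\to C^*(B;\Z)\to T$. We have just shown that $T\otimes\Fp\simeq0$ for every $p$. So $H_0T$ is a rational vector space.

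The system $A$ is a retract of $A^\vee\otimes A\otimes A$. Hence $C^*(B;A\otimes J^{\otimes j})$ is a retract of
\[
\Hom(A,A\otimes A\otimes J^{\otimes j})\simeq C^*\bigl(E;q^*(A\otimes A\otimes J^{\otimes j})\bigr).
\]
By Lemma \ref{compact}, this complex is perfect and has homology in degrees $\ge j-N$, with $N$ independent of $j$. It follows that each homology group of $G$ is finitely generated. The exact sequence
\[
\Z=H^0(B;\Z)\longrightarrow H_0T\longrightarrow H_{-1}G
\]
shows that $H_0T$ is finitely generated, and so $H_0T=0$. Therefore $1\in H^0(B;\Z)$ maps to zero in some $H^0(B;J^{\otimes m})$. Its image there is $f^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
A homologically finite space has bounded, hence nil, mod $p$ cohomology. The converse is Proposition \ref{integral} together with Lemma \ref{descent}.
\end{proof}

\section{Fibrations}\label{s6}

We now prove Theorems \ref{A}--\ref{C}. Write $\partial E=\partial_1E\cup\partial_2E$ and $\partial_{12}E=\partial_1E\cap\partial_2E$. Fix $b\in B$, and let $i\colon F\to E$ be the inclusion of the fiber over $b$. Define
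\[
\Phi\colon D(\Z)\to D(\Z),\qquad \Phi(V)=C^*(B,\partial B;b_!V).
\]
Thus $\Phi(\Z)=D_{B,\partial B}(b)$. The natural map $\Phi(\Z)\otimes V\to\Phi(V)$ is an equivalence for perfect $V$. It is an equivalence for all $V$ if $\Phi$ preserves sums.

\begin{lemma}\label{exchange}
There is a map, natural in $M\in\Loc(F)$,
\[
\Phi(C^*(F;M))\longrightarrow C^*(E,\partial_2E;i_!M).
\]
It is an equivalence in each of the following cases:
\begin{enumerate}
\item $F$ is homologically finite;
\item $M$ is the restriction of an orientation system on $E$, and $C_*(F;M)$ is perfect.
\end{enumerate}
If $F$ and $\partial F$ are homologically finite, then for $x\in F$,
\begin{equation}\label{product}
\Phi(D_{F,\partial F}(x))\simeq D_{E,\partial E}(x).
\end{equation}
\end{lemma}

\begin{proof}
By base change, $b^*q_*i_!M\simeq C^*(F;i^*i_!M)$. So the unit $M\to i^*i_!M$ induces a map
\[
\theta\colon b_!C^*(F;M)\longrightarrow q_*i_!M.
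\]
The required map is $C^*(B,\partial B;\theta)$. Since $B$ is connected, it suffices to examine $\theta$ on the stalk at $b$.

The homotopy pullback $F\times_EF$ is $\Omega B\times F$. Hence $i^*i_!M\simeq\colim_{\gamma\in\Omega B}\gamma M$, where $\gamma M$ is the transport of $M$ along the loop $\gamma$. Transport also identifies $C^*(F;\gamma M)$ with $C^*(F;M)$, naturally in $\gamma$. Under these identifications the stalk of $\theta$ is the canonical map
\[
\colim_{\gamma\in\Omega B}C^*(F;\gamma M)\longrightarrow C^*\bigl(F;\colim_{\gamma\in\Omega B}\gamma M\bigr).
\]
In case (1) this is an equivalence, because $C^*(F;-)$ preserves colimits. In case (2) the family $\gamma M$ is constant, since $M$ extends over $E$. The map is then an equivalence because the functor $V\mapsto C^*(F;M\otimes V)=\Hom(C_*(F;M),V)$ preserves colimits.

The restriction of $i_!M$ to $\partial_1E$ is induced from $M|_{\partial F}$, and $\theta$ is compatible with this restriction. Apply case (1) to both $E\to B$ and $\partial_1E\to B$, and take fibers. This gives $\Phi(C^*(F,\partial F;M))\simeq C^*(E,\partial E;i_!M)$. For $M=x_!\Z$ it is \eqref{product}.
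\end{proof}

Suppose that $(E;\partial_1E,\partial_2E)$ is a Poincar\'e triad of formal dimension $n$. In either case of Lemma \ref{exchange}, Corollary \ref{derived} gives natural equivalences
\begin{equation}\label{key}
\Phi(C^*(F;M))\simeq C_*(E,\partial_1E;\cO\otimes i_!M)[-n]\simeq C_*(F,\partial F;\cO\otimes M)[-n].
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity is part of Corollary \ref{derived}. Assume that $F$ and $\partial F$ are homologically finite. A point of $F$ exhibits $V\in D(\Z)$ as a natural retract of $C^*(F;V)$. By \eqref{key}, the functor $\Phi$ is therefore a retract of
\[
V\longmapsto C_*(F,\partial F;\cO\otimes V)[-n].
\]
This functor preserves sums, so $\Phi$ does too. This observation takes the place of finiteness of the base.

Now \eqref{product} and Corollary \ref{derived} give
\[
\Phi(\Z)\otimes D_{F,\partial F}(x)\simeq D_{E,\partial E}(x)\simeq\Z[-n]\qquad(x\in F).
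\]
The invertible objects of $D(\Z)$ are the shifts of $\Z$. So $\Phi(\Z)\simeq\Z[-d]$ for some integer $d$, possibly negative, and $D_{F,\partial F}(x)\simeq\Z[d-n]$ for all $x$. By Lemma \ref{recog}, $(F,\partial F)$ satisfies \eqref{D2} in dimension $n-d$.

If $\partial F\ne\emptyset$, apply \eqref{product} to $\partial F\to\partial_1E\to B$. Since $(\partial_1E,\partial_{12}E)$ is a Poincar\'e pair of formal dimension $n-1$, we get $D_{\partial F,\emptyset}(x)\simeq\Z[d+1-n]$. So $\partial F$ is a Poincar\'e space, by Lemma \ref{recog}. Theorem \ref{F} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The nil condition is necessary, since a Poincar\'e pair has bounded cohomology. Assume that it holds. By Proposition \ref{integral}, some $f^{\otimes m}$ is null on $B$, and hence on $\partial B$. The spaces $E$ and $\partial_2E$ are homologically finite by Corollary \ref{derived}. By Lemma \ref{descent}, so are $B$ and $\partial B$. Thus $C^*(B,\partial B;-)$ preserves sums.

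We show that $\Phi(\Z)$ is a shift of $\Z$. Suppose first that $\partial F=\emptyset$. Let $K=C_*(F;\Z\oplus\cO)$, a perfect complex having $\Z$ as a retract. The cases $M=\Z$ and $M=\cO$ of \eqref{key} give
\[
\Phi(\Z)\otimes K^\vee\simeq K[-n].
\]
So $\Phi(\Z)$ is a retract of $K[-n]$, and is perfect. Over any field, $K$ and $K^\vee$ have homology of the same finite nonzero total dimension. Hence $\Phi(\Z)$ has one-dimensional homology over every field, and it is a shift of $\Z$. If $\partial F\neq\emptyset$, apply this argument to $\partial F\to\partial_1E\to B$ instead.

By Lemma \ref{recog}, $(B,\partial B)$ satisfies \eqref{D2}. Let $Z$ be a component of $\partial B$. Then $(E|_Z;\partial_1E|_Z,\emptyset)$ is a Poincar\'e triad fibered over $(Z,\emptyset)$, with the same fiber and with dualizing system the restriction of $\cO$. Since $Z$ is homologically finite, the preceding paragraph and Lemma \ref{recog} show that $Z$ is a Poincar\'e space. Theorem \ref{F} completes the proof.
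\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorems \ref{B} and \ref{C} give $(2)\Rightarrow(1)$; the hypothesis on the fiber in Theorem \ref{C} holds by Lemma \ref{compact}.

Assume (1), and let $n$ be the sum of the two formal dimensions. By Corollary \ref{derived}, the spaces $B$, $\partial B$, $F$ and $\partial F$ are homologically finite. It remains to show that the triad is Poincar\'e of formal dimension $n$.

The functor $C^*(E,\partial E;-)$ is the composite of fiberwise relative cochains with $C^*(B,\partial B;-)$, so it preserves sums. By \eqref{product}, $D_{E,\partial E}(x)\simeq\Z[-n]$ for all $x$. Thus $(E,\partial E)$ satisfies \eqref{D2}, by Lemma \ref{recog}. Repeat the argument with $(F,\partial F)$ replaced by $(\partial F,\emptyset)$, with $(B,\partial B)$ replaced by the components of $\partial B$, and with both replacements. When nonempty, the pairs
\[
(\partial_1E,\partial_{12}E),\qquad(\partial_2E,\partial_{12}E),\qquad(\partial_{12}E,\emptyset)
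\]
then satisfy \eqref{D2} in dimensions $n-1$, $n-1$ and $n-2$. By Theorem \ref{F}, they are Poincar\'e pairs.

The dualizing system and fundamental class of $\partial_{12}E$ are together unique up to isomorphism. So the dualizing systems of $\partial_1E$ and $\partial_2E$ can be glued in such a way that the boundaries of their fundamental classes cancel. By the Five Lemma, the resulting class makes $\partial E$ a Poincar\'e space. Theorem \ref{F} now shows that $(E,\partial E)$ is a Poincar\'e pair. By the same uniqueness for $\partial E$, its boundary class restricts to fundamental classes of the two faces.
\end{proof}

\begin{remark}
None of the conditions in Theorem \ref{A}(2) can be omitted.

The universal covering of $B\Z/p$ has contractible total space and a fiber with $p$ points. It violates only the nil condition, and only at the prime $p$. In particular, rational cohomology cannot replace mod $p$ cohomology.

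The path fibration over $S^2\vee S^2$ has contractible total space and a finite base. Neither base nor fiber is Poincar\'e. So a hypothesis on $F$ is needed in both Theorems \ref{B} and \ref{C}.

Finally, let $W$ be a compact contractible $4$-manifold whose boundary is not simply connected. Let $E$ be the boundary connected sum of $S^1\times D^3$ and $W$, and let $\partial_1E$ be its whole boundary. Convert the equivalence $E\to S^1$ into a pair of fibrations. Then $F$ is contractible, but $\pi_1(\partial F)$ is not finitely generated. So the hypothesis on $\partial F$ is needed in Theorem \ref{B}.
\end{remark}

\begin{remark}
If $(B,\partial B)$ is a Poincar\'e pair, then every map $B\Z/p\to B$ is null-homotopic, by Miller's theorem \cite{Miller}. We have not determined whether this homotopical condition can replace the nil condition in Theorem \ref{A}.
\end{remark}

\section{Historical Remarks}\label{s7}

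The closest earlier results are \cite[thm.~G]{KQS} and its generalization in \cite{BHKK}. The latter, like the equivariant theorem of \cite{HKK}, uses a product formula for dualizing objects that goes back to \cite{Klein}. Our \eqref{product} is a form of that formula. The additional point in Theorem \ref{B} is that duality on the total space already forces $\Phi$ to preserve sums.

Infinite bases have been treated before with constant field coefficients, in the theory of Gorenstein spaces. See F\'elix, Halperin and Thomas \cite{FHT} and Murillo \cite{Murillo} for simply connected spaces, and F\'elix and Halperin \cite{FH} for rational coefficients with nilpotent monodromy. For regular coverings, Barge \cite{Barge} proved duality over a field. Hillman and Kochloukova \cite{HK} go in a different direction: they weaken the hypothesis on the fiber when the base is an aspherical Poincar\'e space. The fact that duality implies homological finiteness is due to Browder \cite{Browder}; see also \cite{Brown}.

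Theorem \ref{E} is modeled on two results. One is Quillen's description of equivariant cohomology modulo nilpotents \cite{Quillen}. The other is the theorem of Dwyer and Wilkerson \cite{DW} that the classifying space of a finite loop space has Noetherian mod $p$ cohomology, which concerns the case of a contractible total space. Lemma \ref{descent} is an instance of descent by tensor nilpotence, as in Mathew \cite{Mathew}. Finite modules with vanishing lines over graded $E_2$-algebras in characteristic $p$ were constructed by Randal-Williams \cite[thm.~A]{RW}. We proved Lemma \ref{ST} directly because we need to raise each self-map to a power before constructing the next one.

\end{document}
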